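\documentclass[]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{fullpage}

\newcommand{\SVD}{\operatorname{SVD}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FD}{Frequent-Directions}

\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\title{Deterministic Matrix Sketching by Nested Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the guarantee for Liberty's \FD~algorithm.
The algorithm reads a matrix $A \in \R^{n \times m}$ row by row and returns a sketch
$B \in \R^{\ell \times m}$. The guarantee is that, for every unit vector $x$,
\[
\|Bx\|^2 \in \left[\, \|Ax\|^2 - \|A\|_f^2/\ell \,,\; \|Ax\|^2 \,\right] .
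\]
We regard the algorithm as editing $A$ until it becomes $B$, and observe that each edit only
trims the ends of this interval.
This gives both inequalities at once, without computing or adding up errors.
The same observation covers the fast variant of the algorithm, the merging of sketches,
and the later bound in terms of $\|A - A_k\|_f^2$.
\end{abstract}

\section{Introduction}
A sketch of a tall matrix $A$ is a small matrix $B$ that can stand in for it in tasks such as
principal component analysis and regression.
When $A$ is too large to store, the sketch has to be built in a single pass over its rows.
Randomized approximations of $A$ are obtained by sparsifying it \cite{AM07},
by mixing its rows \cite{Sarlos06}, or by sampling them \cite{FKV04}.
\FD, due to Liberty \cite{Liberty13}, is deterministic.
It keeps $\ell = \lceil 1/\eps \rceil$ rows and preserves $\|Ax\|^2$ to within
$\eps\|A\|_f^2$ for all unit vectors $x$.

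The proofs of this fact that we know of all account for the error accumulated along the stream.
The original one uses two telescoping sums.
One expresses the total shrinkage through Frobenius norms, and the other bounds the error by the
total shrinkage.
Ghashami and Phillips \cite{GP14} and Ghashami, Liberty, Phillips and Woodruff \cite{GLPW16}
refined this accounting so that only the tail of the spectrum of $A$ enters the bound.
The simplest proof we know of, and the closest to ours, is Liberty's second one \cite{Liberty22}.
It telescopes $A^TA - B^TB$ into a sum of error matrices, one per update, and applies the triangle
inequality for the spectral norm.
It then bounds each norm by a trace and adds the traces back up.

This note does without the accounting.
The idea is easiest to see for the item frequency algorithm of Misra and Gries \cite{MG82},
on which \FD~was modeled.
That algorithm repeatedly deletes $\ell$ distinct items from a multiset.
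If the multiset has $n$ elements and a given item occurs $f$ times,
the item's final count is supposed to lie in $[f - n/\ell, f]$.
Recompute this interval after one deletion.
If the item was among those deleted, the interval has lost one unit at its right end.
If not, it has lost one unit at its left end.
The intervals are therefore nested.
The final count is the right end of the last one, so it lies in the first.
For $\ell = 2$ this is essentially the reasoning behind the majority vote of Boyer and Moore
\cite{BM91}: a majority survives the removal of two different votes.

For matrices, the only difference is that a single step may trim both ends of the interval.
Neither the algorithm nor any of the bounds below is new. The contribution is the proof.

\section{The algorithm and its proof}\label{thealg}

Algorithm~\ref{alg} is that of \cite{Liberty13}.
We write $a_i$ for the $i$'th row of $A$ and $\|\cdot\|_f$ for the Frobenius norm.
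We assume $m \ge \ell$, padding $A$ with zero columns if needed.

\begin{algorithm}
\caption{\FD~\cite{Liberty13}}
\label{alg}
\begin{algorithmic}
\STATE {\bf Input:} $\eps \in (0,1]$, \; $A \in \R^{n \times m}$
\STATE $\ell \leftarrow \lceil 1/\eps \rceil$, \; $B \leftarrow 0 \in \R^{\ell \times m}$
\FOR{$i = 1,\ldots,n$}
  \STATE Move $a_i$ into the last row of $B$, which is zero \hfill \# Read
  \STATE $[U,\Sigma,V] \leftarrow \SVD(B)$
         \hfill \# $B = U\Sigma V$, \; $U^TU = VV^T = I_\ell$
  \STATE $\delta \leftarrow \sigma_\ell^2$
         \hfill \# $\Sigma = \diag(\sigma_1,\ldots,\sigma_\ell)$, \; $\sigma_1 \ge \dots \ge \sigma_\ell$
  \STATE $B \leftarrow \sqrt{\Sigma^2 - \delta I_\ell}\; V$ \hfill \# Shrink
\ENDFOR
\STATE {\bf Return:} $B$
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{main}
For every $A \in \R^{n \times m}$ and every unit vector $x \in \R^m$,
the output $B$ of Algorithm~\ref{alg} satisfies
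\[
\|Ax\|^2 - \|A\|_f^2/\ell \;\le\; \|Bx\|^2 \;\le\; \|Ax\|^2 .
\]
Equivalently, $A^TA \succeq B^TB$ and $\|A^TA - B^TB\| \le \tr(A^TA)/\ell$,
which is at most $\eps \tr(A^TA)$.
\end{claim}

\begin{proof}
Let $M$ consist of the rows of the current sketch together with the unread rows of the input.
Up to zero rows, $M$ starts as $A$ and ends as $B$.
Let $J(M)$ be the closed interval with right end $\|Mx\|^2$ and length $\tr(M^TM)/\ell$.

A read only moves a row within $M$, so it leaves $J(M)$ unchanged.
A shrink subtracts $V^T\Sigma^2V - V^T(\Sigma^2 - \delta I_\ell)V = \delta V^TV$ from $M^TM$.
Since $V$ has $\ell$ orthonormal rows, the interval gets shorter by $\delta$,
while its right end moves left by $\delta\|Vx\|^2 \in [0,\delta]$.
The new interval thus lies inside the old one.
Hence $\|Bx\|^2 \in J(B) \subseteq J(A)$, which is the claim.
\end{proof}

\subsection{Running time}\label{run}
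Algorithm~\ref{alg} spends $O(m\ell^2)$ operations per row on the $\SVD$.
The faster variant in \cite{Liberty13} shrinks harder and less often.
For an integer $1 \le r \le \ell$, define an {\it $r$-shrink} of a matrix $M$ as follows.
Take any block of its rows, with singular value decomposition $U\Sigma V$, and replace it by
$\sqrt{\max(\Sigma^2 - \delta I,0)}\,V$.
Here $\delta = \sigma_r^2$, or $\delta = 0$ if the block has fewer than $r$ rows.
The faster variant fills the zero rows of the sketch and applies an $r$-shrink to it when none
is left, with $r = c\ell$ for a constant $0 < c < 1$.
Each $\SVD$ then frees more than $(1-c)\ell$ rows, so the amortized cost is $O(m\ell)$ per row.

An $r$-shrink subtracts $\sum_j \min(\sigma_j^2,\delta)\, v_j v_j^T$ from $M^TM$,
where the $v_j^T$ are the orthonormal rows of $V$.
All the coefficients lie in $[0,\delta]$ and the first $r$ of them equal $\delta$. Therefore
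\begin{equation}\label{step}
\|M\|_f^2 \mbox{ drops by at least } r\delta,
\qquad
\|My\|^2 \mbox{ drops by between $0$ and $\delta$ for every unit vector } y .
\end{equation}
Give $J(M)$ the length $\|M\|_f^2/r$.
It gets shorter by at least $\delta$ while its right end moves left by at most $\delta$.
So the intervals are again nested, and the error is at most $\|A\|_f^2/r$.

\subsection{Parallelization and merging}\label{merge}
Suppose the rows of $A$ are spread over several machines.
Each machine sketches its share, and the sketches are stacked and sketched again, in any order,
until one sketch $B$ remains.
This case needs no further calculation.
Let $M$ consist of all the rows currently held by any machine.
Handing over a sketch only moves rows within $M$, so the proof of Claim~\ref{main} applies as it
stands and gives $J(B) \subseteq J(A)$.
Comparing the two right ends and the two left ends, this inclusion reads
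\begin{equation}\label{ends}
0 \;\le\; \|Ax\|^2 - \|Bx\|^2 \;\le\; \left(\|A\|_f^2 - \|B\|_f^2\right)/\ell ,
\end{equation}
which is the bound for merged sketches in \cite{Liberty13}.

\subsection{Connection to low rank approximation}\label{tail}
Let $A_k$ be a best rank $k$ approximation of $A$, with $A_0 = 0$.
The sharper bound of \cite{GP14}\cite{GLPW16}, which is the one proved in \cite{Liberty22},
calls only for a different length of interval.
The statement below covers all the variants above, as well as the block updates of \cite{Liberty22}.

\begin{claim}\label{strong}
Let $B$ be obtained from $A$ by any sequence of $r$-shrinks, disregarding zero rows and the order
of the rows. Then for every integer $0 \le k < r$ and every unit vector $x$,
\[
\|Ax\|^2 - \|A - A_k\|_f^2/(r-k) \;\le\; \|Bx\|^2 \;\le\; \|Ax\|^2 .
\]
\end{claim}

\begin{proof}
Let $y_1,\ldots,y_k$ be the top $k$ right singular vectors of $A$.
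Let $J(M)$ have right end $\|Mx\|^2$ and length
\[
\left(\|M\|_f^2 - \|My_1\|^2 - \dots - \|My_k\|^2\right)/(r-k) .
\]
This is nonnegative because the $y_i$ are orthonormal, and for $M = A$ it equals
$\|A - A_k\|_f^2/(r-k)$.
By (\ref{step}), an $r$-shrink shortens the interval by at least
$(r\delta - k\delta)/(r-k) = \delta$ and moves its right end left by between $0$ and $\delta$.
Hence $\|Bx\|^2 \in J(B) \subseteq J(A)$.
\end{proof}

\section{Discussion}
Earlier proofs compare the sketch with the rows read so far.
In that direction the guarantee is too weak to serve as its own induction hypothesis.
For example, take $\ell = 2$, the rows $e_1,e_1,e_2,e_2$, and a hypothetical sketch whose only
nonzero row is $\sqrt{2}\,e_2$.
The guarantee holds, since the error is $2 = 4/2$.
After one more row $e_1$ the error is $3 > 5/2$.
Some further information must be carried along, and this is the role of the total shrinkage in
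\cite{Liberty13}\cite{GP14}\cite{GLPW16} and of the error matrices in \cite{Liberty22}.
Here the output stays fixed and the input changes.
Nesting says that if $B$ meets the guarantee for the edited input, then it meets the same
guarantee for the input before the edit.
So the only quantities we follow are the two sides of the inequality being proved.

The proof in \cite{Liberty22} is already brief, and the gain over it is more in the number of
steps than in the number of lines.
There is no telescoping identity, no triangle inequality for matrix norms,
and no separate check that $B^TB \preceq A^TA$.
For the tail bound, its inequality between the norm of an error matrix and the trace of a
compression of that matrix is replaced by the subtraction $r\delta - k\delta$.

Several ingredients are inherited.
The effect of a single shrink, (\ref{step}), underlies all the proofs and comes from
\cite{Liberty13}.
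Inequality (\ref{ends}), which is equivalent to $J(B) \subseteq J(A)$, appears there as a
consequence of the two sums.
Its analogue for items was used by Agarwal et al.\ \cite{ACHPWY12} to merge summaries.
Setting aside the top $k$ directions in Claim~\ref{strong} is a one-step version of the argument
in \cite{GP14}\cite{GLPW16}, which parallels that of Berinde et al.\ \cite{BCIS09} for items.

\begin{remark}
Asking for nested intervals also determines the algorithm.
Suppose we wish to replace an $\ell \times m$ matrix $C = U\Sigma V$ by a matrix $C'$ of rank less
than $\ell$ so that $J(C') \subseteq J(C)$ for every unit $x$, with $J$ as in Claim~\ref{main}.
For $D = C^TC - C'^TC'$ this means $0 \preceq D \preceq (\tr(D)/\ell) I$.
Since $0 \preceq D \preceq C^TC$, the matrix $D$ vanishes on the orthogonal complement of the row
space of $V$.
On that row space it has $\ell$ eigenvalues, none above their mean, so $D = tV^TV$ for some $t$.
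Finally, $C'^TC' = V^T(\Sigma^2 - tI_\ell)V$ is positive semidefinite and of rank less than $\ell$
only if $t = \sigma_\ell^2$.
Thus $C'^TC'$ is exactly what the shrink in Algorithm~\ref{alg} produces.
\end{remark}

\end{document}
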